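\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\card}{card}

\begin{document}
\title[An elementary proof of the Helly-type theorem for monotone maps]
{An elementary proof of the Helly-type theorem for semi-monotone sets and monotone maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graphs of monotone maps are sets, definable in an o-minimal structure over the reals, which
share several properties with convex sets but are not closed under intersection.
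Basu, Gabrielov and Vorobjov proved that if every at most $n+1$ members of a finite family in
$\Real^n$ intersect in the non-empty graph of a monotone map, then so does the whole family,
and that a lower bound on the dimensions of these intersections is inherited.
We give a short proof of this theorem directly from the definitions.
One extremal choice makes all members of the family open in a common graph,
and this graph is then swept by a coordinate hyperplane.
The proof uses neither the theorem that graphs of monotone maps are regular cells,
nor the nerve theorem, nor singular homology.
\end{abstract}
\maketitle

\section{Introduction}
Basu, Gabrielov and Vorobjov introduced \emph{semi-monotone sets} in \cite{BGV} and
\emph{monotone maps} in \cite{BGV2012}, as a supply of topologically regular cells in an
o-minimal structure over $\Real$.
The graph of a monotone map, like a convex set, has a connected intersection with each
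translate of a coordinate subspace.
In \cite{BGVHelly} they showed that the analogy extends to Helly's theorem.
The purpose of this paper is to give a simpler proof of that result.

The following notation is used throughout.

\begin{notation}
The letter $I$ stands for a finite non-empty set of indices.
Given a family $\F=(\mathbf{F}_i)_{i\in I}$ and a non-empty subset $J\subset I$, we write
$\F_J=\bigcap_{j\in J}\mathbf{F}_j$.
Once a set containing all members of the family is fixed, $\F_\emptyset$ denotes that set.
\end{notation}

\begin{theorem}[Helly's Theorem \cite{Helly23,Radon}]\label{the:classical}
If the sets $\mathbf{F}_i\subset\Real^n$, $i\in I$, are convex, and $\F_J\neq\emptyset$
whenever $1\le\card J\le n+1$, then $\F_I\neq\emptyset$.
\end{theorem}

Two graphs of monotone maps may have a disconnected intersection.
Accordingly, the analogue of Theorem~\ref{the:classical} puts a condition on the shape of
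the small intersections, and draws a conclusion about the shape of $\F_I$.

\begin{theorem}[{\cite[Theorem~1.3]{BGVHelly}}]\label{the:main}
Let the sets $\mathbf{F}_i\subset\Real^n$, $i\in I$, be definable.
Suppose that, whenever $1\le\card J\le n+1$, the set $\F_J$ is non-empty and is the graph of
a monotone map.
Then the same is true of $\F_I$.

If, in addition, all these sets $\F_J$ have dimension at least $d$, then so does $\F_I$.
\end{theorem}

\begin{remark}
The only earlier proof we know is the original one.
It starts from the theorem that graphs of monotone maps are regular cells
\cite[Theorem~13]{BGV2012}, passes to compact sets by means of Hardt's triviality theorem,
and obtains $\F_I\ne\emptyset$ from the nerve theorem, following Helly's topological theorem
\cite{Helly30}.
Connectedness, quasi-affinity and dimension are then treated separately, within a double
induction that relies on further results of \cite{BGV2012}.
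There are shorter proofs of the topological Helly theorem, such as the Mayer--Vietoris
argument in \cite{Montejano} (see also the survey \cite{PP}), but they still need
information on the singular homology of the intersections and of open subsets of $\Real^n$.

The proof below needs none of this.
We choose an intersection $M$ of few members of the family in which all the
$\mathbf{F}_i$ cut out open subsets.
Quasi-affinity and dimension then pass from $M$ to $\F_I$ at once.
What remains is settled by slicing $M$, using only that the coordinate projections of
the intersections are open intervals.
Apart from point-set topology, the ingredients are the basic properties of o-minimal
dimension and the identity $\partial\partial=0$ for finite sets.

Several ideas have earlier sources.
Sweeping a nerve by a hyperplane is the method of Wegner \cite{Wegner} for convex sets.
The splitting of a cycle in Lemma~\ref{lem:sweep} is a Mayer--Vietoris argument done by
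hand, and the passage from (i) to (ii) in that lemma is standard (see \cite[Section~3]{PP}).
Lemma~\ref{lem:connected} follows step~(2) of the proof in \cite{BGVHelly}.
Our choice of $M$ replaces \cite[Lemma~2.11]{BGVHelly}; for the corresponding question on
dimensions of convex sets see \cite{Katchalski}.
Lemma~\ref{lem:slice} is essentially in \cite{BGV2012} (see Corollary~7 there), and we
include a direct proof.
\end{remark}

\section{Proof of Theorem \ref{the:main}}
We first set out the definitions.
For a coordinate subspace $T\subset\Real^n$, let $\rho_T:\Real^n\to T$ be the orthogonal
projection.
The empty set counts as connected.

\begin{definition}
An \emph{affine coordinate subspace} of $\Real^n$ is a translate of a coordinate subspace
(possibly $\Real^n$ itself).
A subset of $\Real^n$ is \emph{slice-connected} if its intersection with every affine
coordinate subspace is connected.
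\end{definition}

\begin{definition}\label{def:graph}
A non-empty bounded definable set $M\subset\Real^n$ is the \emph{graph of a monotone map},
or briefly a \emph{monotone graph}, of dimension $p$ if the following hold.
\begin{enumerate}
\item[(M1)] There is a $p$-dimensional coordinate subspace $T$, called a \emph{base} of
$M$, such that $\rho_T$ maps $M$ homeomorphically onto an open subset of $T$.
\item[(M2)] If $R$ is a coordinate subspace and $\dim\rho_R(M)=p$, then $\rho_R$ is
injective on $M$.
\item[(M3)] $M$ is slice-connected.
\end{enumerate}
\end{definition}

\begin{remark}
This is \cite[Definitions~2.4 and~2.5]{BGVHelly}, expressed in terms of the graph.
Condition (M1) says that $M$ is the graph of a continuous map on an open subset of $T$.
Condition (M2) says that this map is \emph{quasi-affine}; the converse implication, also
required there, holds automatically because definable bijections preserve dimension.
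For $p=n$ one obtains the non-empty semi-monotone sets, and for $p=0$ the points.
\end{remark}

We use the following facts about definable sets \cite[Chapter~4, \S1]{vdD}.
Dimension does not increase on passing to a subset or to an image under a definable map,
a subset of $\Real^p$ with non-empty interior has dimension $p$, and
\begin{equation}\label{eq:frontier}
\dim(\overline{Y}\setminus Y)<\dim Y\quad\text{for } Y\neq\emptyset .
\end{equation}

Three lemmas precede the proof of the theorem.
The first makes induction on dimension possible.

\begin{lemma}\label{lem:slice}
Let $M$ be a monotone graph of dimension $p$, and let $z$ be a coordinate which is not
constant on $M$.
Then the function $z:M\to\Real$ is open, and for each $c\in z(M)$ the slice
$M_c:=M\cap\{z=c\}$ is a monotone graph of dimension $p-1$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_p$ be the coordinates of a base, and identify $M$ with its image $X$ in
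this base.
Then $z$ is a non-constant continuous function on the connected open set $X$.
Hence it is non-constant on some segment in $X$ parallel to an axis, say the $x_1$-axis.
Consider the coordinate projection $g=(z,x_2,\ldots,x_p):X\to\Real^p$.
The intermediate value theorem, applied to nearby translates of a segment, gives:
\begin{itemize}
\item[($*$)] if a segment $[u,v]\subset X$ is parallel to the $x_1$-axis, $w\in[u,v]$ and
$z(u)<z(w)<z(v)$, then $g$ maps each neighbourhood of $[u,v]$ onto a neighbourhood of $g(w)$.
\end{itemize}
In particular $g(X)$ has non-empty interior, so $g$ is injective by (M2).
Thus $z$ is strictly monotone on every segment in $X$ parallel to the $x_1$-axis.
Now ($*$) applies to every $w\in X$, with arbitrarily short segments, so $g$ is open.
Therefore $z,x_2,\ldots,x_p$ are the coordinates of another base of $M$.
It follows that $z$ is open on $M$, and that $M_c$ satisfies (M1) with the coordinates
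$x_2,\ldots,x_p$.

Condition (M3) for $M_c$ is clear.
To check (M2), let $\dim\rho_R(M_c)=p-1$.
As $z$ is constant on $M_c$, we may assume that $R$ contains the $z$-axis.
Put $Y=\rho_R(M\setminus M_c)$.
Since $z$ is open, $M_c$ lies in the closure of $M\setminus M_c$, whence
$\rho_R(M_c)\subset\overline{Y}\setminus Y$.
By \eqref{eq:frontier}, $\dim Y>p-1$.
So $\dim\rho_R(M)=p$, and $\rho_R$ is injective on $M$, hence on $M_c$.
\end{proof}

In the next two lemmas $M$ is a monotone graph of dimension $p$, and $\U=(U_i)_{i\in I}$ is
a family of open subsets of $M$, with $\U_\emptyset=M$.
The \emph{nerve} of $\U$ is $N=\{J\subset I\mid \U_J\neq\emptyset\}$.

A \emph{$k$-chain} is a formal sum modulo $2$ of $(k+1)$-element subsets of $I$, its
\emph{terms}.
It \emph{lies in} $N$ if all its terms do.
The rule $\partial J=\sum_{j\in J}(J\setminus\{j\})$ extends additively to chains, and
$\partial\partial=0$.
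A chain $\gamma$ is a \emph{cycle} if $\partial\gamma=0$, and it \emph{bounds in} $N$ if
$\gamma=\partial\delta$ for a chain $\delta$ in $N$.

\begin{lemma}\label{lem:sweep}
Suppose that $\U_J$ is slice-connected for every $J\subset I$.
\begin{enumerate}
\item[(i)] If $k\ge p$, then every $k$-cycle in $N$ bounds in $N$.
\item[(ii)] If $\U_J\neq\emptyset$ whenever $\card J\le p+1$, then $\U_I\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on $p$.
If $p=0$, then $M$ is a point and $N$ consists of all subsets of some $I_0\subset I$.
A non-zero $k$-cycle $\gamma$ in $N$ is then the boundary of $\sum(J\cup\{i\})$, where
$i\in I_0$ is fixed and $J$ runs over the terms of $\gamma$ not containing $i$.

Let $p\ge1$, and fix a coordinate $z$ which is not constant on $M$.
For $J\in N$ the set $\U_J$ is connected and open in $M$, so by Lemma~\ref{lem:slice} its
image $z(\U_J)$ is a bounded open interval $(a_J,b_J)$.
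For $c\in\Real$ put
\[
N_c=\{J\in N\mid a_J<c<b_J\}.
\]
If $N_c$ is non-empty, it is the nerve of the family $(U_i\cap M_c)_{i\in I}$ in $M_c$.
So, by induction, every $\ell$-cycle in $N_c$ with $\ell\ge p-1$ bounds in $N_c$.

Suppose that some $k$-cycle $\gamma$ in $N$ does not bound in $N$.
There are finitely many such cycles; choose one for which
$c:=\max\{a_J\mid J\text{ is a term of }\gamma\}$ is smallest.
Write $\gamma=\alpha+\beta$, where $\alpha$ is the sum of the terms with $a_J=c$.
Each term $K$ of $\partial\alpha=\partial\beta$ is contained in a term $J$ of $\alpha$ and
in a term $J'$ of $\beta$, so
\[
a_K\le a_{J'}<c<b_J\le b_K .
\]
Thus the $(k-1)$-cycle $\partial\alpha$ lies in $N_c$, and $\partial\alpha=\partial\delta$
for some $k$-chain $\delta$ in $N_c$.
Now
\[
\gamma=(\alpha+\delta)+(\beta+\delta)
\]
is a sum of two $k$-cycles.
The first lies in $N_{c+\eps}$ for small $\eps>0$, and therefore bounds.
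All terms $J$ of the second satisfy $a_J<c$, so it bounds by the choice of $\gamma$.
Hence $\gamma$ bounds in $N$, a contradiction.

(ii) Otherwise, let $K\subset I$ be minimal with $\U_K=\emptyset$.
Then $\partial K$ is a non-zero $k$-cycle, with $k=\card K-2\ge p$, in the nerve of the
subfamily $(U_i)_{i\in K}$.
By (i) it bounds in this nerve.
But this nerve contains no set of $k+2$ elements, a contradiction.
\end{proof}

\begin{lemma}\label{lem:connected}
If $\U_J$ is slice-connected whenever $\card J\le p$, then $\U_K$ is slice-connected for
every $K\subset I$.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial.
Let $p\ge1$.
For each coordinate $z$ which is not constant on $M$, and each $c\in z(M)$, the induction
hypothesis in $M_c$ shows that all the sets $\U_K\cap M_c$ are slice-connected.
An affine coordinate subspace that meets $M$ without containing it lies in one of these
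hyperplanes $\{z=c\}$.
So it remains only to show that $\U_K$ is connected.

Fix one such $z$.
Lemma~\ref{lem:sweep}(ii), applied in each slice $M_c$ to the family
$(U_i\cap M_c)_{i\in K}$, gives
\[
z(\U_K)=\bigcap_{J\subset K,\ \card J\le p}z(\U_J).
\]
The right-hand side is an intersection of intervals, so $z(\U_K)$ is connected.
Let $\U_K$ be the union of disjoint open subsets $V$ and $W$.
The sets $z(V)$ and $z(W)$ are open by Lemma~\ref{lem:slice}, and they are disjoint because
each $\U_K\cap M_c$ is connected.
Their union is $z(\U_K)$, so $V$ or $W$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
Let $\F_\emptyset$ be an open coordinate cube in $\Real^n$ containing all the
$\mathbf{F}_i$.
It is a monotone graph of dimension $n$.
Among the subsets $J\subset I$ with
\begin{equation}\label{eq:choice}
\card J+\dim\F_J\le n
\end{equation}
(the empty set is one of them), choose one for which $p:=\dim\F_J$ is smallest.
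Then $M:=\F_J$ is a monotone graph.
Put $U_i=M\cap\mathbf{F}_i$, so that $\U_K=\F_{J\cup K}$ for all $K\subset I$.
We finish in three steps.
\begin{enumerate}
\item
Each $U_i$ is open in $M$.
Indeed, $U_i=\F_{J\cup\{i\}}$ is a monotone graph by hypothesis.
Its dimension is $p$, since otherwise $J\cup\{i\}$ would satisfy \eqref{eq:choice} with a
smaller dimension.
Let $T$ be a base of $U_i$.
Then $\dim\rho_T(M)=p$, so $\rho_T$ is injective on $M$ by (M2).
Hence $U_i=M\cap\rho_T^{-1}(\rho_T(U_i))$, which is open in $M$.

\item
The set $\F_I=\U_I$ is non-empty and slice-connected.
Indeed, if $\card K\le p+1$, then $\card(J\cup K)\le n+1$, so $\U_K$ is non-empty and
slice-connected by hypothesis.
By Lemma~\ref{lem:connected} all the sets $\U_K$ are slice-connected, and by
Lemma~\ref{lem:sweep}(ii) the set $\U_I$ is non-empty.

\item
Being a non-empty definable open subset of $M$, the set $\F_I$ satisfies (M1) with the same
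base as $M$.
If $\dim\rho_R(\F_I)=p$, then $\dim\rho_R(M)=p$, so (M2) is inherited as well.
Thus $\F_I$ is a monotone graph, and $\dim\F_I=p=\dim\F_J$.
Under the additional hypothesis this number is at least $d$
(if $J=\emptyset$, it equals $n$).\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The same proof gives somewhat more.
For $n\ge1$ it is enough that the intersections of at most $n$ members be monotone graphs
and that those of $n+1$ members be non-empty.
Indeed, Lemma~\ref{lem:connected} concerns only $\card K\le p$, while in step~(1) either
$\card(J\cup\{i\})\le n$, or $p=0$ and openness is automatic.
Also, the cube $\F_\emptyset$ may be replaced by any monotone graph containing all the
$\mathbf{F}_i$, and $n$ by its dimension.
This is the extension mentioned in \cite[Remark~2.12]{BGVHelly}.
\end{remark}

\end{document}
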